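\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\X}{\mathbf{X}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pol}{\mathbf{\Pi}}
\newcommand{\Occ}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ind}{\mathbf{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A short proof of the Feinberg-Piunovskiy Theorem\\
and of its extension to chattering policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a uniformly absorbing Markov decision process with a measurable state space
and $d$ criteria, Dufour and Prieto-Rumeau proved that every performance vector is
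attained by a stationary policy using at most $d+1$ actions in each state, and by a
deterministic stationary policy if the model is atomless. The second statement
extends a theorem of Feinberg and Piunovskiy. We give a short proof of both. The
first follows from Carath\'eodory's theorem, applied to the Bellman equation of a
single stationary policy. The second then follows from the Krein-Milman theorem and
a dimension count. A last section, not needed for these proofs, shows that the
absorption does not have to be uniform.
\end{abstract}

\section{Introduction}

This note deals with a discrete-time Markov decision process $\M$ with a measurable
state space, a Borel action space and a given initial distribution. A bounded reward
$r$ with values in $\RR^d$ is collected until the process is absorbed. The expected
total reward $\R(\pi)$ is called the performance vector of the policy $\pi$, and a
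class of policies is \emph{sufficient} if it yields the same performance vectors as
the class $\Pol$ of all policies.

Feinberg and Piunovskiy showed that deterministic Markov policies are sufficient for
atomless models on a Borel state space \cite{FP02}. They later proved the same for
deterministic \emph{stationary} policies, provided the model is uniformly absorbing
\cite[Theorem 3.8]{FP19}, by a path-connectedness argument and an induction on $d$.
Dufour and Prieto-Rumeau \cite[Theorems 5.6 and 5.7]{DP25} obtained the following
results for a uniformly absorbing model on an arbitrary measurable state space.
\begin{enumerate}[label=\arabic*), leftmargin=*]
\item The class $\mathbb{C}_{d+1}$ of chattering stationary policies of order $d+1$,
which randomize among at most $d+1$ actions in each state, is sufficient.
\item When the model is also atomless, the class $\mathbb{D}$ of deterministic
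stationary policies is sufficient.
\end{enumerate}
Their sequel \cite{DP25b} builds on \cite{DP25}, studies the faces of the set of
occupation measures, and refines 1) to mixtures of $d+1$ deterministic stationary
policies. That refinement is not treated here. Our purpose is to give short proofs
of 1) and 2) under the hypotheses of \cite{DP25}; see Theorems \ref{th-chattering}
and \ref{th-FP}.

\medskip

The main simplification concerns 1). In \cite{DP25}, theorems of Castaing-Valadier
and of Dubins are used to describe the extreme points of constrained sets of
occupation measures. Together with the sufficiency of chattering Markov policies and
a compactness theorem for the weak-strong topology, this shows that
$\R(\mathbb{C}_{d+1})$ is convex and dense in $\R(\Pol)$. The points of the relative
boundary are then reached by constructing suitable submodels. Our proof of 1) uses
none of these steps. The vector value function $V$ of a stationary policy $\sigma$
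satisfies the Bellman equation
\[
V(x)=\int \big[r(x,a)+PV(x,a)\big]\,\sigma(da|x),
\]
where $P$ is the transition kernel killed at absorption. The right-hand side is an
average in $\RR^d$, so $d+1$ actions are enough to produce it. Hence $V$ also solves
the Bellman equation of a chattering stationary policy, and uniform absorption forces
the two policies to have the same performance vector.

Applying Carath\'eodory's theorem state by state is an old device. It appears in the
theory of Young measures \cite[Theorem 8.2]{Balder} and, with the continuation values
held fixed, in the work of Nowak and Raghavan on discounted stochastic games
\cite{NR}. In \cite[Proposition 4.1]{DP25} it is used one stage at a time, which
produces Markov policies. The point here is that a single application to a stationary
policy serves for all stages.

To pass from 1) to 2) we keep the plan of \cite[Proposition 5.2]{DP25}: restrict the
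model to finitely many actions, take an extreme occupation measure with the required
performance, and show that it is deterministic by perturbing the policy at one stage.
(For extreme occupation measures without constraints, see \cite{FR,PZ}.) Both
ingredients can be made elementary. Compactness comes from weak compactness in $L^2$.
The perturbation is explicit, and a dimension count replaces the theorems of
Castaing-Valadier and Lyapunov, in the manner of Lindenstrauss's proof of the latter
\cite{Lindenstrauss}.

\medskip

Section \ref{sec-model} describes the model. Statements 1) and 2) are proved in
Sections \ref{sec-chattering} and \ref{sec-deterministic}. Section
\ref{sec-absorbing} is a complement, which extends them to all absorbing models.

\paragraph{Notation and terminology.}
We write $\ind_B$ for the indicator of $B$, $\delta_a$ for the Dirac measure at $a$,
and $S_p$ for the set of probability vectors in $\RR^p$. For a measure $\mu$, a kernel
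$P$ and a function $f$, we put $\mu(f)=\int f\,d\mu$ and $Pf=\int f(y)P(dy|\cdot)$. The
measure $\mu(dx)P(dy|x)$ is denoted by $\mu\otimes P$ and its second marginal by
$\mu P$. A measure is \emph{carried} by a set if it vanishes on the complement.

Throughout, $(\X,\mathfrak{X})$ is a measurable space and $\A$ is a Borel space. Only
the measurable structure of $\A$ matters, so we take $\A$ to be a Borel subset of
$[0,1]$. The marginal on $\X$ of a measure $\mu$ on $\X\times\A$ is $\mu^{\X}$, and
functions on $\X$ are also regarded as functions on $\X\times\A$. We use two textbook
facts from measure theory.
\begin{itemize}[leftmargin=*]
\item \emph{Disintegration} \cite[Corollary 10.4.15]{Bogachev}. Every finite measure
$\mu$ on $\X\times\A$ equals $\mu^{\X}\otimes\sigma$ for some stochastic kernel
$\sigma$ on $\A$ given $\X$.
\item \emph{Aumann's selection theorem} \cite[Corollary 18.27]{AB}. Let $\lambda$ be a
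finite measure on $\X$, $Y$ a Polish space, and $G$ a product-measurable subset of
$\X\times Y$ whose section at each $x$ is nonempty. There is a measurable
$s:\X\to Y$ with $(x,s(x))\in G$ for $\lambda$-almost every $x$.
\end{itemize}
We also need the following classical form of Carath\'eodory's theorem.

\begin{lemma}\label{lem-mean}
Let $g$ be an integrable $\RR^d$-valued function on a probability space. Then the mean
of $g$ is a convex combination of $d+1$ values of $g$.
\end{lemma}
\begin{proof}
We may assume that the mean is $0$. Choose a set $E$ of full measure for which the
linear span $L$ of $g(E)$ has the least dimension. If $0$ were not in the convex hull
of $g(E)$, some nonzero linear form $\ell$ on $L$ would be nonnegative on $g(E)$.
Having mean $0$, the function $\ell\circ g$ would vanish almost everywhere, against
the minimality of $L$. So $0$ is in the convex hull of $g(E)$, and Carath\'eodory's
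theorem applies.
\end{proof}

\section{The control model}\label{sec-model}

This section recalls the setting of \cite{DP25} and proves the basic properties of
occupation measures that will be needed.

\subsection{Parameters and policies}

The model is $\M=(\X,\A,\{\A(x)\}_{x\in\X},Q,\eta,r)$. Here $\A(x)\subset\A$ is the set
of actions available at $x$, the transition law $Q$ is a stochastic kernel on $\X$
given $\X\times\A$, the probability $\eta$ is the initial distribution, and
$r:\X\times\A\to\RR^d$ is bounded and measurable. We always assume that
$\K=\{(x,a):a\in\A(x)\}$ is measurable and contains the graph of a measurable map
$\theta:\X\to\A$.

A policy $\pi\in\Pol$ is a sequence of stochastic kernels
$\pi_t(da|x_0,a_0,\dots,x_t)$ carried by $\A(x_t)$. With $\eta$ and $Q$, it determines
the law $\mathbb{P}_\pi$ of the state-action process $(X_t,A_t)_{t\in\NN}$. Let
$\mathbb{S}$ be the set of stochastic kernels $\sigma$ on $\A$ given $\X$ with
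$\sigma(\A(x)|x)=1$ for all $x$. A sequence in $\mathbb{S}$ is a \emph{Markov} policy,
and a single $\sigma\in\mathbb{S}$, used at all times, is a \emph{stationary} policy.

\begin{definition}
The set $\mathbb{D}$ of deterministic stationary policies consists of the measurable
maps $\phi:\X\to\A$ with graph in $\K$, identified with the kernels
$\delta_{\phi(x)}$. The set $\mathbb{C}_p$ of chattering stationary policies of order
$p$ consists of the kernels
$\gamma(\cdot|x)=\sum_{i=1}^p\beta_i(x)\delta_{\phi_i(x)}$ with
$\phi_1,\dots,\phi_p\in\mathbb{D}$ and $\beta:\X\to S_p$ measurable.
\end{definition}

\subsection{Absorption and occupation measures}

Fix $\Delta\in\mathfrak{X}$, let $T=\inf\{t\ge0:X_t\in\Delta\}$, and put
\[
\nu(B)=\eta(B\setminus\Delta),\qquad P(B|x,a)=Q(B\setminus\Delta|x,a),\qquad
\varepsilon_n=\sup_{\pi\in\Pol}\sum_{t\ge n}\mathbb{P}_\pi\{T>t\}.
\]

\begin{definition}
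The model is \emph{absorbing} if $Q(\Delta|x,a)=1$ and $r(x,a)=0$ whenever
$x\in\Delta$, and $\mathbb{E}_\pi[T]<\infty$ for every $\pi\in\Pol$. An absorbing model
is \emph{uniformly absorbing} if $\varepsilon_n\to0$. It is \emph{atomless} if $\nu$ is
atomless and there is a countably generated $\sigma$-algebra
$\mathfrak{X}_0\subset\mathfrak{X}$ on which all the measures $P(\cdot|x,a)$ are
atomless.
\end{definition}

From now on $\M$ is absorbing. For $\pi\in\Pol$ let
\[
\mu_{\pi,t}(\Gamma)=\mathbb{P}_\pi\{(X_t,A_t)\in\Gamma,\ T>t\},\qquad
\mu_\pi=\sum_{t\ge0}\mu_{\pi,t}.
\]
The \emph{occupation measure} $\mu_\pi$ has finite mass $\mathbb{E}_\pi[T]$, and
$\R(\pi)=\mathbb{E}_\pi[\sum_{t}r(X_t,A_t)]=\mu_\pi(r)$. We write
$\Occ=\{\mu_\pi:\pi\in\Pol\}$.

A \emph{flow} is a sequence $(\mu_t)_{t\in\NN}$ of finite measures carried by $\K$ such
that
\begin{equation}\label{eq-flow}
\mu_0^{\X}=\nu,\qquad \mu_{t+1}^{\X}=\mu_tP\quad(t\in\NN).
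\end{equation}
For every policy $\pi$, the sequence $(\mu_{\pi,t})_{t\in\NN}$ is a flow. Given a kernel
$\sigma$ on $\A$ given $\X$, we put $f_\sigma(x)=\int f(x,a)\sigma(da|x)$ and
$P_\sigma(B|x)=\int P(B|x,a)\sigma(da|x)$. For $\sigma\in\mathbb{S}$ we then have
$\mu_{\sigma,t}=\nu P_\sigma^t\otimes\sigma$, and we define
\[
h^\sigma=\sum_{k\ge0}P_\sigma^k1:\X\to[1,\infty].
\]
Outside $\Delta$, this is the expected time to absorption under $\sigma$. Items (a)
and (c) below are known, see \cite{DS} and \cite{Altman,FR,DP24} respectively.

\begin{lemma}\label{lem-basic}
Let $\M$ be absorbing.
\begin{enumerate}[label=(\alph*)]
\item Every flow is the flow of a Markov policy.
\item For $\pi\in\Pol$, $\sigma\in\mathbb{S}$ and $n\in\NN$, the number
$\mu_{\pi,n}^{\X}(h^\sigma)$ is finite and at most $\varepsilon_n$.
\item Every $\mu\in\Occ$ can be written as $\mu^{\X}\otimes\sigma$ with
$\sigma\in\mathbb{S}$, and $\mu=\mu_\sigma$ for any such $\sigma$.
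\end{enumerate}
\end{lemma}
\begin{proof}
A finite measure carried by $\K$ can be disintegrated with a kernel $\sigma$ in
$\mathbb{S}$: use $\delta_{\theta(x)}$ on the null set where $\sigma(\A(x)|x)<1$.

(a) Write $\mu_t=\mu_t^{\X}\otimes\pi_t$ with $\pi_t\in\mathbb{S}$. By \eqref{eq-flow}
and induction, $\mu_{\pi,t}=\mu_t$ for all $t$.

(b) This number equals $\sum_{t\ge n}\mathbb{P}_{\pi'}\{T>t\}$, where $\pi'$ follows
$\pi$ before time $n$ and $\sigma$ from time $n$ on.

(c) Let $\mu=m\otimes\sigma$ with $m=\mu^{\X}$. Summing \eqref{eq-flow} gives
$m=\nu+mP_\sigma$, hence $m=\sum_{k<n}\nu P_\sigma^k+mP_\sigma^n$. By (b), $h^\sigma$ is
finite $m$-almost everywhere, so $m(P_\sigma^n1)\to0$ by dominated convergence. Thus
$m=\sum_k\nu P_\sigma^k$ and $\mu=\mu_\sigma$.
\end{proof}

\section{Sufficiency of chattering stationary policies}\label{sec-chattering}

Aumann's theorem makes a selection almost everywhere for a measure given in advance.
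We need it for the occupation measure of the policy that is being selected. The next
lemma arranges this by following the process one step at a time. In it, a policy
$\gamma\in\mathbb{C}_p$ comes with a representation $(\phi_1,\dots,\phi_p,\beta)$.

\begin{lemma}\label{lem-selection}
Let $\M$ be absorbing. Let $G$ be a measurable set of tuples
$(x,a_1,\dots,a_p,\beta)$ with $a_i\in\A(x)$ and $\beta\in S_p$, containing at least one
tuple for each $x\in\X$. Then there is $\gamma\in\mathbb{C}_p$ such that
$\mu_\gamma^{\X}$ is carried by
\[
E(\gamma)=\{x\in\X:(x,\phi_1(x),\dots,\phi_p(x),\beta(x))\in G\}.
\]
\end{lemma}
\begin{proof}
Put $\lambda_0=\nu$. Given $\lambda_n$, Aumann's theorem with $Y=[0,1]^p\times S_p$
yields $\gamma_n\in\mathbb{C}_p$ such that $\lambda_n$ is carried by $E(\gamma_n)$; on
the null set where the selection fails, replace all the actions by $\theta(x)$. If
$n\ge1$, redefine $\gamma_n$ to agree with $\gamma_{n-1}$ on $E(\gamma_{n-1})$, which
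can only enlarge $E(\gamma_n)$. Then put $\lambda_{n+1}=\lambda_nP_{\gamma_n}$.

The sets $E(\gamma_n)$ increase, and we can define $\gamma\in\mathbb{C}_p$ by
$\gamma=\gamma_n$ on $E(\gamma_n)$ and $\gamma=\gamma_0$ outside their union. Since
$\lambda_n$ is carried by $E(\gamma_n)$, we have $\lambda_{n+1}=\lambda_nP_\gamma$.
Hence $\mu_\gamma^{\X}=\sum_n\lambda_n$, which is carried by $E(\gamma)$.
\end{proof}

\begin{theorem}\label{th-chattering}
If $\M$ is uniformly absorbing, then $\R(\mathbb{C}_{d+1})=\R(\Pol)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-basic}(c), it is enough to attain $\R(\sigma)$ for
$\sigma\in\mathbb{S}$. Put $h=h^\sigma$ and $c=\sup|r|$. Let
$V=\sum_{k\ge0}P_\sigma^kr_\sigma$ on $\{h<\infty\}$ and $V=0$ elsewhere. Then
$|V|\le ch$ and, as $\nu(h)<\infty$, we have $\R(\sigma)=\nu(V)$. Define
\[
D(x,a)=r(x,a)+PV(x,a)-V(x)\quad\text{if } h(x)+Ph(x,a)<\infty,
\]
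and $D(x,a)=0$ otherwise. For every $x$, the function $D(x,\cdot)$ is
$\sigma(\cdot|x)$-integrable with mean $0$. This is trivial if $h(x)=\infty$. If
$h(x)<\infty$, then $P_\sigma h(x)=h(x)-1$ is finite, which gives the integrability and,
by Fubini's theorem, $V(x)=r_\sigma(x)+P_\sigma V(x)$.

By Lemma \ref{lem-mean}, for each $x$ there are $a_1,\dots,a_{d+1}\in\A(x)$ and
$\beta\in S_{d+1}$ such that
\begin{equation}\label{eq-G}
\sum_{i=1}^{d+1}\beta_iD(x,a_i)=0.
\end{equation}
Lemma \ref{lem-selection}, applied to the set of these tuples, gives
$\gamma\in\mathbb{C}_{d+1}$ with $D_\gamma=0$ almost everywhere for $\mu_\gamma^{\X}$.
Put $m_t=\mu_{\gamma,t}^{\X}$. By Lemma \ref{lem-basic}(b),
$\mu_{\gamma,t}(h+Ph)=m_t(h)+m_{t+1}(h)$ is finite, and therefore
\[
0=m_t(D_\gamma)=\mu_{\gamma,t}(D)=\mu_{\gamma,t}(r)+m_{t+1}(V)-m_t(V).
\]
Summing over $t<n$ and using $m_0(V)=\R(\sigma)$, we obtain
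\begin{equation}\label{eq-telescope}
\Big|\sum_{t<n}\mu_{\gamma,t}(r)-\R(\sigma)\Big|=|m_n(V)|\le c\,m_n(h).
\end{equation}
By Lemma \ref{lem-basic}(b) again, $m_n(h)\le\varepsilon_n\to0$. Hence
$\R(\gamma)=\R(\sigma)$.
\end{proof}

\section{Sufficiency of deterministic stationary policies}\label{sec-deterministic}

Theorem \ref{th-chattering} reduces the problem to models with finitely many actions in
each state. We show that $\Occ$ is then compact, and that in an atomless model an
occupation measure which is not deterministic can be split without changing its
performance. The finite signed measures on $\X\times\A$ are given the weakest topology
for which $\mu\mapsto\mu(f)$ is continuous for every bounded measurable $f$. It is
Hausdorff and locally convex.

\begin{lemma}\label{lem-compact}
Let $\M$ be absorbing, with $\A(x)=\{\phi_1(x),\dots,\phi_p(x)\}$ for some measurable
maps $\phi_i$. Then the set of flows is convex and compact for the product topology. If
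$\M$ is uniformly absorbing, then $\Occ$ is convex and compact.
\end{lemma}
\begin{proof}
Every kernel in $\mathbb{S}$ is dominated by
$\kappa(\cdot|x)=\sum_i\delta_{\phi_i(x)}$. So every flow satisfies $\mu_t\le\rho_t$,
where $\rho_t=\nu P_\kappa^t\otimes\kappa$ is a finite measure carried by $\K$. The set
$I_t=\{\mu:0\le\mu\le\rho_t\}$ is compact, being the image of the weakly compact set
$\{g\in L^2(\rho_t):0\le g\le1\}$ under the continuous map $g\mapsto g\rho_t$. The
equations \eqref{eq-flow} say that $\mu_0(f)=\nu(f)$ and $\mu_{t+1}(f)=\mu_t(Pf)$ for
all bounded measurable $f$ on $\X$. Thus the flows form a closed convex subset of the
compact set $\prod_tI_t$.

By Lemma \ref{lem-basic}(a), the affine map $(\mu_t)\mapsto\sum_t\mu_t$ sends the flows
onto $\Occ$, and $|\sum_{t\ge n}\mu_t(f)|\le\varepsilon_n\sup|f|$ for every flow. If
$\varepsilon_n\to0$, each series $\sum_t\mu_t(f)$ with $f$ bounded converges uniformly,
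so this map is continuous.
\end{proof}

\begin{proposition}\label{prop-split}
Let $\M$ be absorbing and atomless. Suppose that $\mu\in\Occ$ is not of the form
$\mu_\phi$ with $\phi\in\mathbb{D}$, and let $g:\X\times\A\to\RR^q$ be $\mu$-integrable.
Then $\mu$ is the midpoint of two distinct measures $\mu',\mu''\in\Occ$ with
$\mu'(g)=\mu''(g)=\mu(g)$.
\end{proposition}
\begin{proof}
Write $\mu=\mu_\sigma$ with $\sigma\in\mathbb{S}$. Recall that $\A\subset[0,1]$, and let
$b(x)$ and $s(x)$ be the mean and the variance of $\sigma(\cdot|x)$. The map $\phi$
equal to $b$ on $\{s=0\}$ and to $\theta$ elsewhere belongs to $\mathbb{D}$. If
$\mu^{\X}\{s>0\}=0$, then $\mu=\mu^{\X}\otimes\delta_\phi$, and Lemma
\ref{lem-basic}(c) gives $\mu=\mu_\phi$, which is excluded. So there is $N$ such that
$\lambda=\nu P_\sigma^N$ gives positive mass to $\{s>0\}$.

The measure $\lambda$ is atomless. For $N=0$ this is assumed. For $N\ge1$, let
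$C_1,C_2,\dots$ generate $\mathfrak{X}_0$ and put $\chi=\sum_n3^{-n}\ind_{C_n}$. A level
set of $\chi$ belongs to $\mathfrak{X}_0$ and cannot be split in $\mathfrak{X}_0$, so it
is null for every $P(\cdot|x,a)$, and hence for $\lambda$. Therefore
$y\mapsto\lambda(B\cap\{\chi\le y\})$ is continuous for each $B\in\mathfrak{X}$, and $B$
is not an atom.

We can thus choose disjoint sets $B_1,\dots,B_{q+1}\subset\{s>0\}$ of positive
$\lambda$-measure. For $u\in[-1,1]^{q+1}$ put
\[
w_u(x,a)=\sum_{j=1}^{q+1}u_j\ind_{B_j}(x)\,\big(a-b(x)\big),\qquad
\xi_u=w_u\cdot(\lambda\otimes\sigma).
\]
Since $|w_u|\le1$ and $(w_u)_\sigma=0$, the kernel $(1+w_u(x,a))\sigma(da|x)$ is in
$\mathbb{S}$. The policy that uses this kernel at time $N$, and $\sigma$ at all other
times, has occupation measure
\[
\mu^u=\mu+\xi_u+\sum_{k\ge0}\big(\xi_uPP_\sigma^k\big)\otimes\sigma .
\]
As $|\xi_u|\le\mu_{\sigma,N}$, the $k$th term of the series is dominated by
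$\mu_{\sigma,N+1+k}$. So the series converges in total variation, and
$|\mu^u-\mu|\le\mu$. The vector $\mu^u(g)-\mu(g)\in\RR^q$ depends linearly on the $q+1$
coordinates of $u$, hence it vanishes for some $u\ne0$ in $[-1,1]^{q+1}$. Take
$\mu'=\mu^u$ and $\mu''=\mu^{-u}$. Their midpoint is $\mu$, and they are distinct
because $(w_u)_\sigma=0$ gives
\[
\mu^u(w_u)-\mu(w_u)=\xi_u(w_u)=\sum_{j=1}^{q+1}u_j^2\int_{B_j}s\,d\lambda>0.\qedhere
\]
\end{proof}

\begin{theorem}[The Feinberg-Piunovskiy Theorem]\label{th-FP}
If $\M$ is uniformly absorbing and atomless, then $\R(\mathbb{D})=\R(\Pol)$.
\end{theorem}
\begin{proof}
Let $\alpha\in\R(\Pol)$. By Theorem \ref{th-chattering}, $\alpha=\R(\gamma)$ for some
$\gamma=\sum_i\beta_i\delta_{\phi_i}\in\mathbb{C}_{d+1}$. Replace $\A(x)$ by
$\{\phi_1(x),\dots,\phi_{d+1}(x)\}$. The new set $\K$ is a finite union of measurable
graphs. The policies of the new model are policies of $\M$ and include $\gamma$, and
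the new model is uniformly absorbing and atomless. In this model,
$\{\mu\in\Occ:\mu(r)=\alpha\}$ is nonempty, and it is convex and compact by Lemma
\ref{lem-compact}. By the Krein-Milman theorem it has an extreme point. By Proposition
\ref{prop-split} with $g=r$, this point is $\mu_\phi$ for some $\phi\in\mathbb{D}$, and
so $\R(\phi)=\alpha$.
\end{proof}

\section{The case of non-uniform absorption}\label{sec-absorbing}

The proofs of 1) and 2) are now complete. They used $\varepsilon_n\to0$ only twice:
after \eqref{eq-telescope}, and at the end of Lemma \ref{lem-compact}. This condition
can fail in an absorbing model \cite[Example 3.13]{FP19}, and $\Occ$ may then fail to be
compact \cite{DP24}. In both places, however, it can be replaced by one more linear
inequality, built as in de la Vall\'ee Poussin's criterion for uniform integrability. In
the second place the inequality plays the role of a cap in Choquet theory
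\cite{Phelps}. To our knowledge, the resulting statement is new.

\begin{theorem}\label{th-absorbing}
Let $\M$ be absorbing.
\begin{enumerate}[label=(\alph*)]
\item $\R(\mathbb{C}_{d+1})=\R(\Pol)$.
\item If $\M$ is also atomless, then $\R(\mathbb{D})=\R(\Pol)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We keep the notation of the proof of Theorem \ref{th-chattering}. In view of
\eqref{eq-telescope}, it suffices to choose $\gamma$ so that, in addition,
$m_n(h)\to0$. The functions $P_\sigma^nh=\sum_{k\ge n}P_\sigma^k1$ decrease with $n$, and
their $\nu$-integrals tend to $0$. Take $n_1<n_2<\cdots$ with
$\nu(P_\sigma^{n_j}h)\le2^{-j}$, and let $U=\sum_{j\ge1}P_\sigma^{n_j}h$. Then
\[
\nu(U)\le1,\qquad P_\sigma U\le U,\qquad h\le n_j+P_\sigma^{n_j}h\le n_j+U/j.
\]
For each $x$, equation \eqref{eq-G} has a solution that also satisfies
$\sum_i\beta_iPU(x,a_i)\le U(x)$. Only the case $U(x)<\infty$ needs an argument. Apply
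Lemma \ref{lem-mean} to $(D,PU)(x,\cdot)$ on the set $\{a\in\A(x):PU(x,a)<\infty\}$,
which has full $\sigma(\cdot|x)$-measure. We get a probability on a finite set $F$
giving mean $0$ to $D(x,\cdot)$ and mean $P_\sigma U(x)\le U(x)$ to $PU(x,\cdot)$. The
probabilities on $F$ giving mean $0$ to $D(x,\cdot)$ form a polytope, defined by
nonnegativity and $d+1$ linear equations. The mean of $PU(x,\cdot)$ is smallest at a
vertex, and a vertex has at most $d+1$ nonzero weights. This is the required solution.

Applying Lemma \ref{lem-selection} to these solutions, we obtain $\gamma$ with
$D_\gamma=0$ and $P_\gamma U\le U$ almost everywhere for $\mu_\gamma^{\X}$. Then
$m_n(U)\le1$ for all $n$, so $m_n(h)\le n_j\mathbb{P}_\gamma\{T>n\}+1/j$. Let
$n\to\infty$, and then $j\to\infty$.

\medskip

(b) By (a), we may assume as in Theorem \ref{th-FP} that
$\A(x)=\{\phi_1(x),\dots,\phi_{d+1}(x)\}$ and that the vector to be attained is
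$\alpha=\R(\gamma)$. The number $L=\sup_\pi\mathbb{E}_\pi[T]$ is finite. Otherwise a
countable convex combination of flows would be a flow of infinite total mass, contrary
to Lemma \ref{lem-basic}(a).

Let $v_0=0$ and $v_{n+1}=1+\max_iP_{\phi_i}v_n$, and let $\psi_n\in\mathbb{D}$ attain
this maximum. A Markov policy $\pi$ that begins with $\psi_{n-1},\dots,\psi_0$ has
$\nu(v_n)=\mathbb{E}_\pi[\min(T,n)]\le L$. So the increasing limit $v$ of the $v_n$
satisfies $\nu(v)\le L$ and $1+Pv\le v$ on $\K$. It follows that
$\mu_{\gamma,t}(v)\le L$ for all $t$, so that $v$ is finite $\mu_\gamma^{\X}$-almost
everywhere. Take positive integers $k_1<k_2<\cdots$ with
$\mu_\gamma^{\X}\{v>k_j\}\le2^{-j}$, and let $W=\sum_{j\ge1}\ind_{\{v>k_j\}}$. Then
$\mu_\gamma(W)\le1$.

Let $\mathcal{F}$ be the convex set of flows with $\sum_t\mu_t(W)\le1$. This sum is a
supremum of continuous functions of the flow, so $\mathcal{F}$ is compact by Lemma
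\ref{lem-compact}. The function $f=\min(v,k_j)$ satisfies
$\ind_{\{v\le k_j\}}\le f-Pf$ on $\K$, while $\ind_{\{v>k_j\}}\le W/j$. Hence, for every
flow in $\mathcal{F}$, by \eqref{eq-flow} and Markov's inequality for $T$,
\[
\sum_{t\ge n}\mu_t(1)\le\mu_n(f)+\frac1j\le\frac{k_jL}{n+1}+\frac1j .
\]
The tails therefore tend to $0$ uniformly on $\mathcal{F}$, and
$(\mu_t)\mapsto\sum_t\mu_t$ is continuous there. Consequently
$\{\mu\in\Occ:\mu(r)=\alpha,\ \mu(W)\le1\}$ is convex and compact. It contains
$\mu_\gamma$, so it has an extreme point. By Proposition \ref{prop-split} with
$g=(r,W)$, this point is $\mu_\phi$ for some $\phi\in\mathbb{D}$.
\end{proof}

\end{document}
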